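\documentclass[DIV9,a4paper,final]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\qed}{\hspace*{\fill}\ensuremath{\Box}}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\qed\medskip}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\os}[1]{\{#1\}}
\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\newcommand{\Name}{\mathrm{Name}}

\title{Computing Syntactic Morphisms of Omega-Regular Languages by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\vspace{-8mm}
\begin{abstract}
  \noindent
  {\sffamily\normalsize\bfseries{Abstract.}} \
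  An omega-regular language can be represented by a strongly recognizing
  morphism $h \colon A^+ \to S$ onto a finite semigroup. Fleischer and
  Kufleitner adapted Hopcroft's algorithm to compute the syntactic morphism
  from such a representation in
  $\bigO{\abs{S}^2 + \abs{A} \cdot \abs{S} \log \abs{S}}$ time. We give a
  simpler proof of their theorem. The algorithm consists of three radix sorts,
  one for each quantifier in the definition of the syntactic congruence, and it
  runs in $\bigO{\abs{S}^2 + \abs{A}}$ time. We also give a short proof that the
  quadratic term is optimal, and that it is optimal up to logarithmic factors
  over a two-letter alphabet.
\end{abstract}

\section{Introduction}

Minimization is a basic operation on representations of regular languages. For
deterministic automata over finite words, the classical methods are those of
Moore~\cite{Moore56} and Hopcroft~\cite{Hopcroft71}; see~\cite{BerstelEtAl10}
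for a survey. Both refine a partition of the states until it is compatible with
the transitions. Moore's method is the simpler one, but it may need linearly
many rounds. Hopcroft's method is faster in the worst case because it chooses
its refinement steps carefully.

Over infinite words, a canonical minimal object is provided by Arnold's
syntactic morphism~\cite{Arnold85}. Fleischer and
Kufleitner~\cite[Theorem~12]{FK15} showed how to compute it from a strongly
recognizing morphism $h \colon A^+ \to S$ in
$\bigO{\abs{S}^2 + \abs{A} \cdot \abs{S} \log \abs{S}}$ time. They define an
equivalence on $S$ in terms of ultimately periodic words, and they refine it to
a congruence by a two-sided version of Hopcroft's algorithm. This requires a
partition refinement data structure, a list of pending classes, a proof that
the partition is stable when the list is empty, and an amortized analysis based
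on keeping the smaller half of a class. We are not aware of another proof of
their theorem.

We start from essentially the same equivalence, but we need none of this
machinery. Our observation is that repeated refinement only arises because
contexts are built up one letter at a time. In a semigroup, a whole context on
one side is a single element, and quadratic time is enough to try all of them.
One round of Moore's method with all right multiplications, followed by one
round with all left multiplications, therefore gives the result. The
correctness proof just unfolds the definition of the syntactic congruence, and
the running time drops to $\bigO{\abs{S}^2 + \abs{A}}$.

The individual tools are classical. Radix sort~\cite{AHU74} is the usual way of
implementing a round of Moore's method~\cite{BerstelEtAl10}, and the routine of
Lemma~\ref{lem:name} appears, for instance, in the work of Jacobs and
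Wi{\ss}mann~\cite{JW23}. The description of the largest congruence inside an
equivalence by two-sided contexts is standard~\cite{Howie95} and is also used
in~\cite{FK15}. We prove everything that the theorem depends on.

Fleischer and Kufleitner also showed that, for $\lambda > 0$, no algorithm runs
in $\bigO{\abs{S}^{2-\lambda}}$ time, even over four
letters~\cite[Proposition~15]{FK15}. In Section~\ref{sec:lower}, which is not
needed for the main theorem, we apply their adversary argument to a simpler
family of semigroups. This gives the lower bound $\Omega(\abs{S}^2)$ in general
and $\Omega(\abs{S}^2 / \log^2 \abs{S})$ over two letters.

\section{Preliminaries}

\paragraph{Words.}

For a finite alphabet $A$, we write $A^+$ for the non-empty finite words and
$A^\omega$ for the infinite words over $A$. We let
$A^* = A^+ \cup \os{\varepsilon}$, where $\varepsilon$ is the empty word. If
$K \subseteq A^+$, then $K^\omega$ consists of all infinite products of words
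from $K$. For $L \subseteq A^\omega$, the statement $uv^\omega \in L$ is
regarded as false when $v = \varepsilon$.

\paragraph{Finite semigroups.}

Throughout, $S$ is a semigroup with $n$ elements, and $S^1$ is $S$ with a new
identity $1$ adjoined. Every $t \in S$ has a unique idempotent power $t^\pi$,
which occurs among $t, t^2, \dots, t^n$. A \emph{linked pair} is a pair
$(s,e) \in S \times S$ with $se = s$ and $e^2 = e$. It is \emph{conjugate} to
the linked pair $(t,f)$ if
\[
  sx = t, \qquad xy = e, \qquad yx = f \qquad \text{for some } x, y \in S.
\]
This defines an equivalence relation~\cite{PerrinPin04}, and unions of its
classes are said to be \emph{closed under conjugation}.

\paragraph{Recognition by morphisms.}

Let $h \colon A^+ \to S$ be a surjective morphism. Setting $h(\varepsilon) = 1$
extends it to a morphism from $A^*$ onto $S^1$. A set $P$ of linked pairs
defines the language
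\[
  [P] = \bigcup_{(s,e) \in P} h^{-1}(s) \bigl(h^{-1}(e)\bigr)^\omega .
\]
When $P$ is closed under conjugation, we say that $h$ \emph{strongly
recognizes} $[P]$ with \emph{accepting set} $P$. Two words $u, v \in A^+$ are
\emph{syntactically congruent} for $L \subseteq A^\omega$, written
$u \equiv_L v$, if for all $x, y, z \in A^*$ we have
\begin{equation}\label{eq:synt}
  xuy\,z^\omega \in L \Leftrightarrow xvy\,z^\omega \in L
  \quad\text{and}\quad
  z(xuy)^\omega \in L \Leftrightarrow z(xvy)^\omega \in L.
\end{equation}
The \emph{syntactic morphism} of $L$ is the projection of $A^+$ onto
$A^+/{\equiv_L}$. These are the definitions used in~\cite{FK15}.

\paragraph{Model of computation.}

As in~\cite{FK15}, the input specifies $h$ by the images of the letters, and
products in $S$ and tests for membership in $P$ take constant time. The
elements of $S$ are numbered, so that they can index arrays. The output is a
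multiplication table of $A^+/{\equiv_L}$ together with the images of the
letters.

It would suffice to be given the \emph{right Cayley graph}, that is, the
products $sg$ for $s \in S$ and $g \in h(A)$. Breadth-first search from $h(A)$
then lists $S$ so that each $t \notin h(A)$ is written as $t'g$ with $t'$
earlier in the list and $g \in h(A)$. The rule $st = (st')g$ fills in the
multiplication table column by column. Since $\abs{h(A)} \le n$, this takes
$\bigO{n^2}$ time.

\section{Computing the syntactic morphism}
\label{sec:syntactic}

Fix a surjective morphism $h \colon A^+ \to S$ and a set $P$ of linked pairs
closed under conjugation, and let $L = [P]$. We define
$q \colon S^1 \times S^1 \to \os{0,1}$ by
\[
  q(s,t) = 1 \quad\Leftrightarrow\quad
  t \in S \text{ and } (st^\pi, t^\pi) \in P.
\]
This function decides membership of ultimately periodic words. The fact and its
pigeonhole proof are well known; compare~\cite{PerrinPin04}
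and~\cite[Proposition~1, Lemma~5]{FK15}.

\begin{lemma}\label{lem:periodic}
  For all $u, v \in A^*$, we have $uv^\omega \in L$ if and only if
  $q(h(u), h(v)) = 1$.
\end{lemma}
\begin{proof}
  Both sides are false for $v = \varepsilon$. Otherwise, choose $m \ge 1$ such
  that $h(v^m)$ is idempotent. Replacing $(u,v)$ by $(uv^m, v^m)$ changes
  neither side, so we may assume that $(s,e) = (h(u), h(v))$ is a linked pair.
  The claim is then that $uv^\omega \in L$ if and only if $(s,e) \in P$. The
  implication from right to left is the definition of $[P]$.

  Conversely, let $uv^\omega = w_0 w_1 w_2 \cdots$ with $h(w_0) = t$ and
  $h(w_i) = f$ for all $i \ge 1$, where $(t,f) \in P$. Infinitely many of the
  prefixes $w_0 \cdots w_i$ end at the same position within a copy of $v$.
  Taking two of them whose lengths differ by more than $\abs{v}$, we obtain
  \[
    w_0 \cdots w_i = u v^k v_1
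    \quad\text{and}\quad
    w_{i+1} \cdots w_j = v_2 v^\ell v_1
  \]
  with $v = v_1 v_2$, $v_1 \ne \varepsilon$, $k \ge 0$ and $\ell \ge 1$. The
  elements $x = h(v_1)$ and $y = h(v_2 v^\ell)$ of $S$ satisfy
  $sx = se^k x = tf^i = t$, $xy = e^{\ell+1} = e$ and $yx = f^{j-i} = f$. Thus
  $(s,e)$ is conjugate to $(t,f)$ and belongs to $P$.
\end{proof}

Our only subroutine gives names to the rows of a matrix. In other words, it
replaces a universally quantified comparison by a comparison of two small
numbers.

\begin{lemma}\label{lem:name}
  Suppose that $f \colon S \times S^1 \to \os{0, \dots, n+2}$ can be evaluated
  in constant time. In $\bigO{n^2}$ time, one can compute an array
  $c = \Name(f) \colon S \to \os{1, \dots, n}$ such that, for all $s, t \in S$,
  \[
    c(s) = c(t) \quad\Leftrightarrow\quad
    f(s,z) = f(t,z) \text{ for all } z \in S^1.
  \]
\end{lemma}
\begin{proof}
  We apply radix sort to a list of the elements of $S$. For each $z \in S^1$ in
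  turn, distribute the list into $n+3$ buckets according to $f(s,z)$, keeping
  the order within each bucket, and concatenate the buckets. Afterwards, the
  list is ordered lexicographically by the rows $(f(s,z))_{z \in S^1}$, with
  later columns being more significant. Equal rows are therefore consecutive.
  We name the first element $1$ and go through the list, increasing the name
  whenever a row differs from the previous one. Each of the $n+1$ passes and
  each of the $n-1$ comparisons takes $\bigO{n}$ time.
\end{proof}

Algorithm~\ref{alg:syntactic} calls this subroutine once for each of the
variables $z$, $y$ and $x$ in~\eqref{eq:synt}. In the first call, two bits are
encoded as a number between $0$ and $3$.

\begin{algorithm}[h!]
  \caption{The syntactic congruence by three sorts}
  \label{alg:syntactic}
  \begin{algorithmic}
    \State store $t^\pi$ for every $t \in S$
    \State $c_1 \gets \Name\bigl((s,z) \mapsto 2q(s,z) + q(z,s)\bigr)$
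    \State $c_2 \gets \Name\bigl((s,y) \mapsto c_1(sy)\bigr)$
    \State $c_3 \gets \Name\bigl((s,x) \mapsto c_2(xs)\bigr)$
  \end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:syntactic}
  Given a morphism $h \colon A^+ \to S$ onto a finite semigroup and a set $P$ of
  linked pairs closed under conjugation, the syntactic morphism of $L = [P]$ can
  be computed in $\bigO{\abs{S}^2 + \abs{A}}$ time.
\end{theorem}
\begin{proof}
  Let $u, v \in A^+$, $s = h(u)$ and $t = h(v)$. With $x, y, z$ ranging over
  $S^1$, three applications of Lemma~\ref{lem:name} give
  \begin{align*}
    c_3(s) = c_3(t)
    &\;\Leftrightarrow\; \forall x \colon c_2(xs) = c_2(xt) \\
    &\;\Leftrightarrow\; \forall x, y \colon c_1(xsy) = c_1(xty) \\
    &\;\Leftrightarrow\; \forall x, y, z \colon
      q(xsy, z) = q(xty, z) \text{ and } q(z, xsy) = q(z, xty).
  \end{align*}
  Since $h$ maps $A^*$ onto $S^1$, Lemma~\ref{lem:periodic} turns the last line
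  into~\eqref{eq:synt}. Hence $c_3(h(u)) = c_3(h(v))$ if and only if
  $u \equiv_L v$. The numbers in $c_3(S)$ are thus names for the classes of
  $\equiv_L$, they multiply by the rule $c_3(s) \cdot c_3(t) = c_3(st)$, and
  $c_3 \circ h$ is the syntactic morphism.

  Each $t^\pi$ is found by trying at most $n$ powers of $t$, and afterwards $q$
  can be evaluated in constant time. So each of the four lines of the algorithm
  takes $\bigO{n^2}$ time. Writing down the multiplication table and the images
  $c_3(h(a))$ of the letters takes $\bigO{n^2 + \abs{A}}$ time.
\end{proof}

This contains the bound of Fleischer and Kufleitner. If an accepting set for
the output is wanted as well, it costs another $\bigO{n^2}$ steps. Indeed, the
syntactic morphism of an $\omega$-regular language strongly recognizes that
language~\cite{Arnold85,PerrinPin04}. By Lemma~\ref{lem:periodic}, applied to
both $h$ and $c_3 \circ h$, its accepting set consists of the linked pairs
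$(c_3(s), c_3(t))$ with $s, t \in S$ and $q(s,t) = 1$.

\section{Lower bounds for minimization}
\label{sec:lower}

As observed in~\cite{FK15}, an algorithm may have to inspect every conjugacy
class. The next lemma provides semigroups with many such classes.

\begin{lemma}\label{lem:classes}
  Let $\abs{A} = m \ge 2$ and $k \ge 1$. There is a surjective morphism
  $h \colon A^+ \to S$ with $m^k \le \abs{S} \le 3km^k$ such that the $m^{2k}$
  pairs $(h(pr), h(r))$ for $p, r \in A^k$ are linked and pairwise
  non-conjugate.
\end{lemma}
\begin{proof}
  A word has \emph{period} $k$ if any two of its letters at distance $k$ are
  equal. For $w \in A^+$ with $\abs{w} < k$, let the \emph{type} of $w$ be $w$
  itself. For $\abs{w} \ge k$, let it consist of the first $k$ letters of $w$,
  the number $i = \abs{w} \bmod k$, and a bit telling whether $w$ has period
  $k$. There are between $m^k$ and $3km^k$ types.

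  For each letter $a$, the type of $w$ determines the types of $aw$ and $wa$.
  Only the bit for $\abs{w} \ge k$ needs checking. The word $aw$ has period $k$
  if and only if $w$ has period $k$ and its $k$-th letter is $a$. The word $wa$
  has period $k$ if and only if $w$ has period $k$ and its $(i+1)$-st letter is
  $a$. Having the same type is therefore a congruence, and we let $h$ be the
  projection onto its classes.

  The given pairs are linked, because $h(rr) = h(r)$ and $h(prr) = h(pr)$.
  Suppose that the pairs for $(p,r)$ and $(p',r')$ are conjugate. Then there are
  $x, y \in A^+$ with
  \[
    h(prx) = h(p'r'), \qquad h(xy) = h(r), \qquad h(yx) = h(r').
  \]
  By the first equation, $p = p'$ and $k$ divides $\abs{x}$. By the second, $xy$
  is a power of $r$, and hence so are $x$ and $y$. The third now gives
  $r = r'$.
\end{proof}

\begin{proposition}\label{prop:lower}
  A deterministic algorithm that computes the syntactic morphism and accesses
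  $P$ through membership tests needs $\Omega(\abs{S}^2)$ tests on an infinite
  family of inputs. Over a two-letter alphabet, it needs
  $\Omega(\abs{S}^2 / \log^2 \abs{S})$ tests on an infinite family of inputs.
\end{proposition}
\begin{proof}
  Take $h$ from Lemma~\ref{lem:classes} and $P = \emptyset$. The output is the
  one-element semigroup. If fewer than $m^{2k}$ tests are made, then no element
  of the conjugacy class $C$ of some pair $(h(pr), h(r))$ is tested, and the
  output for $P = C$ is the same. This output is wrong: for
  $p' \in A^k \setminus \os{p}$, Lemma~\ref{lem:periodic} yields
  $pr^\omega \in [C]$ and $p'r^\omega \notin [C]$, so $p \not\equiv_{[C]} p'$.
  The number of tests is thus at least $m^{2k} \ge \abs{S}^2 / (9k^2)$. For the
  first claim, let $k = 1$ and let $m$ grow. For the second, let $m = 2$ and let
  $k$ grow, noting that $k \le \log_2 \abs{S}$.
\end{proof}

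\section{Summary and Outlook}

Three radix sorts minimize a strongly recognizing morphism in
$\bigO{\abs{S}^2 + \abs{A}}$ time. This is optimal for deterministic algorithms
in the model above: the first term is forced by Proposition~\ref{prop:lower} and
the second by the size of the output.

For a fixed alphabet, our bound and that of~\cite{FK15} are both quadratic, and
the gain lies in the simplicity of the algorithm and its proof. In that case, a
factor of $\log^2 \abs{S}$ separates the upper and lower bounds given here, and
we leave open whether this gap can be closed.

\end{document}
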